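\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\raag}{A_\Gamma}
\newcommand{\bbg}{BB_\Gamma}
\newcommand{\flag}{\Delta_\Gamma}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[RAAG recognition for Bestvina--Brady groups]{A short solution to the RAAG recognition problem for Bestvina--Brady groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Ruffoni determined which Bestvina--Brady groups on $2$-dimensional flag complexes are right-angled Artin groups, or Artin groups of any kind.
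We give a short proof of their theorem whose only outside ingredient is the Dicks--Leary presentation.
An observation about $2\times 2$ determinants replaces Bieri--Neumann--Strebel invariants and resonance varieties, and a single collapse replaces the structure theory of the complexes.
As a further application of the same observation, we prove in every dimension that a Bestvina--Brady group can be an Artin group only if its graph is dually chordal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $V$ determines the \emph{right-angled Artin group} (RAAG)
$$
\raag=\langle\, V \mid uv=vu \text{ for all adjacent } u,v \,\rangle
$$
and the \emph{Bestvina--Brady group} (BBG) $\bbg$, which is the kernel of the homomorphism $\raag\to\zz$ taking the value $1$ at each vertex.
By \cite{BB97}, the group $\bbg$ has a finite presentation exactly when the flag complex $\flag$ is simply connected.
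The relators can then be taken to be commutators \cite{PS07}, and the \emph{RAAG recognition problem} asks whether $\bbg$ is itself a RAAG.
For arbitrary presentations by commutators this question is undecidable \cite{Br20}.
For BBGs, Papadima and Suciu \cite{PS07} found graphs for which the answer is negative, among them the one in Figure~\ref{fig:trefoil}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (-1,0)--(1,0)--(0,-1.7)--cycle;
\draw[thick] (-1,0)--(1,0)--(0,-1.7)--cycle;
\draw[thick] (0,1.7)--(2,-1.7)--(-2,-1.7)--cycle;
\foreach \p in {(-1,0),(1,0),(0,-1.7),(0,1.7),(2,-1.7),(-2,-1.7)} \fill \p circle (2.2pt);
\node[left] at (-1,0) {$u$};
\node[right] at (1,0) {$v$};
\node[below] at (0,-1.75) {$w$};
\node at (0,-0.6) {$\tau$};
\node at (0,0.6) {$\sigma$};
\node at (1,-1.1) {$\sigma'$};
\end{tikzpicture}
\caption{The trefoil graph and its crowned triangle $\tau$.}
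\label{fig:trefoil}
\end{figure}

Chang and Ruffoni solved the problem in dimension two, in the following terms.
A spanning tree $T$ of $\Gamma$ is a \emph{tree $2$-spanner} if $d_T\le 2d_\Gamma$ on all pairs of vertices.
A \emph{boundary edge} is an edge that lies in exactly one triangle, and a triangle is \emph{crowned} if it has no boundary edge.

\begin{introtheorem}[{\cite[Theorem A]{CR26a}}]\label{thm:A}
For a graph $\Gamma$ whose flag complex is simply connected and of dimension $2$, the following conditions are equivalent.
\begin{enumerate}
\item Some spanning tree of $\Gamma$ is a tree $2$-spanner.
\item No triangle of $\flag$ is crowned.
\item $\bbg$ is isomorphic to a RAAG.
\item $\bbg$ is isomorphic to an Artin group.
\end{enumerate}
\end{introtheorem}

The purpose of this paper is to give a short and elementary proof of Theorem~\ref{thm:A}.
The only result it quotes is the presentation of Dicks and Leary \cite{DL99}.
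The statement in \cite{CR26a} also assumes that $\Gamma$ is biconnected, which we will not need.

\subsection{The condition to be a RAAG: a collapse}
In \cite[\S5]{CR26a}, a complex without crowned triangles is cut into fans and cones, the possible gluings are analyzed, and a tree $2$-spanner is assembled from trees in the pieces.
We obtain the tree in one step, by deleting a boundary edge from each triangle (Proposition~\ref{prop:collapse}).
Passing from the tree to a RAAG presentation is then a brief computation, and here we follow Chang and Ruffoni in working with the Dicks--Leary presentation.

\subsection{The condition not to be a RAAG: disjoint supports}
The harder half of the theorem is to exclude every Artin presentation when there is a crowned triangle.
The proof in \cite[\S4]{CR26a} computes the Bieri--Neumann--Strebel invariant of $\bbg$ using \cite{MV95,KM22}.
It then shows that three subspaces associated with this invariant violate an inclusion-exclusion formula, in the spirit of \cite{KP14,DW18}.
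Finally, it passes from RAAGs to Artin groups through resonance varieties, as in \cite{PS07}.

We keep from these works the idea that the linear relation among the three edges of the triangle is the obstruction, but we use that relation directly.
An Artin presentation of $\bbg$ would provide a basis of its abelianization.
We show that the three edges of a crowned triangle would have pairwise disjoint supports in this basis.
This is impossible, because they are non-zero and add up to zero.
The disjointness comes from Lemma~\ref{lem:restriction}, which treats all Artin groups at once and can be viewed as an elementary linear counterpart of Servatius's centralizer theorem for RAAGs \cite{Se89}.

\subsection{Higher dimensions}
Following \cite{CR26b}, call a spanning tree $T$ of $\Gamma$ a \emph{tree clique-spanner} if the path in $T$ between any two adjacent vertices of $\Gamma$ is contained in a clique.
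The connected graphs that have such a tree are known as the \emph{dually chordal} graphs; see \cite{SB94,CR26b}.
Chang and Ruffoni recently proved that their BBGs are RAAGs \cite[Theorem 1.6]{CR26b}.
Our method also yields the converse, which to our knowledge is new in dimension at least three.
This answers \cite[Problem 1.2]{CR26b}.

\begin{introtheorem}\label{thm:B}
For a connected graph $\Gamma$ with at least one edge, the following conditions are equivalent.
\begin{enumerate}
\item Some spanning tree of $\Gamma$ is a tree clique-spanner.
\item $\bbg$ is isomorphic to a RAAG.
\item $\bbg$ is isomorphic to an Artin group.
\end{enumerate}
\end{introtheorem}

\subsection{Structure of the paper}
Conventions and the Dicks--Leary presentation are in \S\ref{sec:prelim}.
The two halves of Theorem~\ref{thm:A} are proved in \S\ref{sec:yes} and \S\ref{sec:no} and are combined in \S\ref{sec:dim2}.
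Theorem~\ref{thm:B} is proved in \S\ref{sec:higher}, which plays no part in the proof of Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
A \emph{clique} of $\Gamma$ is a set of pairwise adjacent vertices, and $\flag$ is the simplicial complex whose simplices are the cliques.
We identify edges and triangles with their vertex sets.
If $\dim\flag=2$, then each triangle is a maximal clique.

An \emph{Artin group} is given by a finite generating set $S$ and, for some of the pairs $\{s,t\}\subseteq S$, one relation $sts\cdots=tst\cdots$ with $m_{st}\ge2$ letters on each side.
The RAAGs are the case in which every $m_{st}$ equals $2$.
We write $[g,h]=ghg^{-1}h^{-1}$, and we use additive notation in the abelianization $G^{\ab}$ of a group $G$.

\subsection{The Dicks--Leary presentation}

\begin{theorem}[{\cite[Corollary 3]{DL99}}]\label{thm:DL}
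If $\flag$ is simply connected, then $\bbg$ is generated by the elements $d_{uv}=uv^{-1}$ with $u,v$ adjacent, and has the defining relations
$$
d_{uv}d_{vu}=1 \qquad\text{and}\qquad d_{uv}d_{vw}=d_{uw}=d_{vw}d_{uv},
$$
for all edges $\{u,v\}$ and all triangles $\{u,v,w\}$, respectively.
\end{theorem}

We record a well-known consequence.
Let $L\subseteq\zz^V=\raag^{\ab}$ be the group of vectors whose coordinates add up to zero.

\begin{lemma}\label{lem:ab}
If $\flag$ is simply connected, then the inclusion $\bbg\to\raag$ induces an isomorphism $\bbg^{\ab}\to L$.
\end{lemma}

\begin{proof}
Fix a vertex $r$.
Since $d_{uv}=(ur^{-1})(vr^{-1})^{-1}$, the elements $vr^{-1}$ with $v\neq r$ generate $\bbg$.
Their images $v-r$ form a basis of $L$.
\end{proof}

\section{BBGs that are RAAGs}\label{sec:yes}

We first construct the tree, and then read off a presentation from it.

\begin{proposition}\label{prop:collapse}
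If $\flag$ is simply connected, has dimension $2$, and has no crowned triangle, then $\Gamma$ has a tree $2$-spanner.
\end{proposition}

\begin{proof}
Choose a boundary edge in each triangle, and let $T$ be the graph obtained from $\Gamma$ by deleting the chosen edges and keeping all vertices.
A chosen edge lies only in the triangle for which it was chosen.
Hence each triangle has its two other edges in $T$, and pushing every triangle onto these two edges gives a deformation retraction of $\flag$ onto $T$.
So the graph $T$ is connected and simply connected, that is, it is a spanning tree.
Vertices adjacent in $\Gamma$ are at distance at most $2$ in $T$, and summing along a geodesic gives $d_T\le 2d_\Gamma$.
\end{proof}

A path of length at most $2$ between adjacent vertices is contained in a clique, so every tree $2$-spanner is a tree clique-spanner.
The next statement is due to Chang and Ruffoni (\cite[Theorem B]{CR26a} and \cite[Theorem 1.6]{CR26b}).
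We prove it in order to be self-contained.

\begin{proposition}\label{prop:raag}
If $\Gamma$ has a tree clique-spanner $T$, then $\bbg$ is a RAAG.
\end{proposition}

\begin{proof}
Each edge of $\Gamma$ is homotopic to a path in $T$, within a simplex and relative to its ends.
So $\flag$ is simply connected and Theorem~\ref{thm:DL} applies.

Orient the edges of $T$, and let $R$ be the RAAG generated by them in which two edges commute when they lie in a common clique.
Sending an edge from $u$ to $v$ to $d_{uv}$ defines a homomorphism $\psi\colon R\to\bbg$, since the vertices of a clique commute in $\raag$.
For $u,v\in V$, let $p_{uv}\in R$ be the word read along the path in $T$ from $u$ to $v$.
Cancellation gives $p_{uv}p_{vu}=1$, $p_{uv}p_{vw}=p_{uw}$, and $\psi(p_{uv})=uv^{-1}$.

If $\{u,v,w\}$ is a triangle, then the three paths in $T$ between its vertices form a tripod, possibly degenerate.
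Any two edges of the tripod lie on one of these paths, hence in a common clique.
So $p_{uv}$ and $p_{vw}$ commute.
By Theorem~\ref{thm:DL}, the assignment $d_{uv}\mapsto p_{uv}$ defines a homomorphism $\bbg\to R$, and it is inverse to $\psi$.
\end{proof}

\section{BBGs that are not Artin groups}\label{sec:no}

We use a standard device to linearize commutation.
Let $H$ be the group of upper unitriangular $3\times3$ integer matrices, with its usual generators $\alpha$ and $\beta$.
Its commutator subgroup is central and infinite cyclic, generated by $[\alpha,\beta]$.
Therefore, for any group $G$ and any homomorphism $\varphi\colon G\to H$, the formula
$$
[\varphi(g),\varphi(h)]=[\alpha,\beta]^{\,\omega_\varphi(g,h)}
$$
defines an alternating bilinear form $\omega_\varphi$ on $G^{\ab}$.
We call $x,y\in G^{\ab}$ \emph{orthogonal}, and write $x\perp y$, if $\omega_\varphi(x,y)=0$ for every $\varphi$.
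It is immediate that commuting elements have orthogonal classes, and that homomorphisms of groups take orthogonal pairs to orthogonal pairs.

\subsection{Orthogonality in Artin groups}
Let $A$ be an Artin group with generating set $S$.
After abelianizing, a relation with $m_{st}$ odd says $s=t$, and a relation with $m_{st}$ even says nothing.
So $A^{\ab}=\zz^I$, where $I$ is the quotient of $S$ by the equivalence relation generated by the pairs with $m_{st}$ odd.
Call two distinct classes $i,j\in I$ \emph{adjacent} if some relation involves a generator from each; such a relation has $m_{st}$ even.
The resulting graph is the odd contraction used in \cite[\S9]{PS07}.
For $A=\raag$ it is just $\Gamma$.

\begin{lemma}\label{lem:minors}
Two vectors $x,y\in A^{\ab}=\zz^I$ are orthogonal if and only if $x_iy_j-x_jy_i=0$ for all distinct non-adjacent $i,j\in I$.
\end{lemma}

\begin{proof}
Given distinct non-adjacent $i$ and $j$, send the generators in $i$ to $\alpha$, those in $j$ to $\beta$, and all others to $1$.
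In each defining relation, either the two generators have the same image, or $m_{st}$ is even and one of them is sent to $1$.
So we obtain a homomorphism $\varphi\colon A\to H$, and $\omega_\varphi(x,y)=x_iy_j-x_jy_i$.
This proves one direction.

For the other, order $I$ and take any $\varphi\colon A\to H$. By bilinearity,
$$
\omega_\varphi(x,y)=\sum_{i<j}(x_iy_j-x_jy_i)\,\omega_\varphi(i,j),
$$
so it suffices to show that $\omega_\varphi(i,j)=0$ when $i$ and $j$ are adjacent.
In this case $(st)^k=(ts)^k$ for some $s\in i$, $t\in j$, and $k\ge1$.
Since $st=[s,t]ts$ and $\varphi([s,t])$ is central, we get $\varphi([s,t])^k=1$, and thus $\omega_\varphi(i,j)=0$.
\end{proof}

For $x,y\in\zz^I$, let $x|_y$ be the restriction of $x$ to the support of $y$: its $i$-th coordinate is $x_i$ if $y_i\ne0$, and is $0$ otherwise.
The following observation is the key to the paper.

\begin{lemma}\label{lem:restriction}
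Let $x,y\in A^{\ab}$ be orthogonal.
Then every vector $z$ that is orthogonal to at least one of $x$ and $y$ is orthogonal to $x|_y$.
\end{lemma}

\begin{proof}
Put $a=x|_y$.
Fix distinct non-adjacent $i,j\in I$, and use a bar for the projection to these two coordinates.
If $\bar y=0$, then $\bar a=0$.
If $\bar y\ne0$, then $\bar x$ is a rational multiple of $\bar y$ by Lemma~\ref{lem:minors}, so $\bar x$ vanishes wherever $\bar y$ does, and $\bar a=\bar x$.
In both cases $\bar a$ is a rational multiple of $\bar x$ and also of $\bar y$.
As $\det(\bar x,\bar z)=0$ or $\det(\bar y,\bar z)=0$, we get $\det(\bar a,\bar z)=0$.
Hence $a\perp z$ by Lemma~\ref{lem:minors}.
\end{proof}

\subsection{Orthogonality in BBGs}
Assume that $\flag$ is simply connected, and identify $\bbg^{\ab}$ with $L$ by Lemma~\ref{lem:ab}.
Orthogonality in $L$ always refers to the group $\bbg$.
For $Q\subseteq V$, put $L_Q=L\cap\zz^Q$.
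Note that $L_Q\cap L_{Q'}=L_{Q\cap Q'}$, and that $L_Q=0$ if $Q$ has at most one element.

\begin{lemma}\label{lem:clique}
Let $K$ be a maximal clique with at least two vertices.
A vector $x\in L$ is orthogonal to all of $L_K$ if and only if $x\in L_K$.
\end{lemma}

\begin{proof}
Each $x\in L_K$ is the class of $\prod_{v\in K}v^{x_v}\in\bbg$, and these elements commute with one another.
Conversely, let $x$ be orthogonal to $L_K$, and let $w\in V\setminus K$.
By maximality, some $u\in K$ is not adjacent to $w$.
Pick $v\in K\setminus\{u\}$.
The vectors $x$ and $u-v$ are orthogonal for $\bbg$, hence also for $\raag$.
Lemma~\ref{lem:minors}, applied to $\raag$ and the pair $w,u$, gives $x_w\cdot1-x_u\cdot0=0$.
So $x_w=0$.
\end{proof}

\begin{proposition}\label{prop:crowned}
If $\flag$ is simply connected, has dimension $2$, and has a crowned triangle, then $\bbg$ is not an Artin group.
\end{proposition}

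\begin{proof}
Suppose that $\bbg$ is an Artin group.
Then $L=\bbg^{\ab}$ acquires a second system of coordinates $L=\zz^I$, and Lemma~\ref{lem:restriction} holds in these coordinates.
Let $\tau=\{u,v,w\}$ be a crowned triangle, and put
$$
x=u-v,\qquad y=v-w,\qquad z=w-u.
$$
Choose triangles $\sigma\supset\{u,v\}$ and $\sigma'\supset\{v,w\}$ different from $\tau$, as in Figure~\ref{fig:trefoil}.
All triangles are maximal cliques.
So, by Lemma~\ref{lem:clique}, the vector $x$ is orthogonal to $L_\tau$ (in particular to $y$) and to $L_\sigma$, while $y$ is orthogonal to $L_{\sigma'}$.
By Lemma~\ref{lem:restriction}, the vector $x|_y$ is orthogonal to all three of these subgroups.
Using Lemma~\ref{lem:clique} again,
$$
x|_y\in L_\tau\cap L_\sigma\cap L_{\sigma'}=L_{\{v\}}=0.
$$
In other words, $x$ and $y$ have disjoint supports in $I$.
By symmetry, the same is true of $y$ and $z$, and of $z$ and $x$.
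Since $x+y+z=0$, this forces $x=0$, a contradiction.
\end{proof}

\section{The RAAG recognition problem}

\subsection{The 2-dimensional case}\label{sec:dim2}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:collapse} gives $(2)\Rightarrow(1)$.
A tree $2$-spanner is a tree clique-spanner, so Proposition~\ref{prop:raag} gives $(1)\Rightarrow(3)$.
Every RAAG is an Artin group, so $(3)\Rightarrow(4)$.
Proposition~\ref{prop:crowned} gives $(4)\Rightarrow(2)$.
\end{proof}

\begin{remark}
The dimension matters for condition (2).
As noted in \cite{CR26a}, the cone over the trefoil graph has a crowned triangle, yet its BBG is a RAAG.
\end{remark}

\subsection{The higher-dimensional case}\label{sec:higher}
We now prove Theorem~\ref{thm:B}.
Throughout this subsection $\Gamma$ is connected and has an edge, so every maximal clique has at least two vertices.
Call a set of vertices \emph{closed} if it is the intersection of one or more maximal cliques.
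For an edge $e$, let $Q_e$ be the smallest closed set containing $e$.
The argument for Proposition~\ref{prop:crowned} extends as follows.

\begin{lemma}\label{lem:distributive}
Suppose that $\flag$ is simply connected and that $\bbg$ is an Artin group.
Let $Q,Q_1,\dots,Q_m$ be closed subsets of a maximal clique $K$.
Then
$$
L_Q\cap\sum_{j=1}^m L_{Q_j}\ \subseteq\ \sum_{j=1}^m L_{Q\cap Q_j}.
$$
\end{lemma}

\begin{proof}
Use the coordinates $L=\zz^I$ given by an Artin presentation.
Let $x=y_1+\dots+y_m$ with $x\in L_Q$ and $y_j\in L_{Q_j}$.
Any $b\in L_Q$ is orthogonal to $y_j$, as both lie in $L_K$.
By Lemmas~\ref{lem:restriction} and~\ref{lem:clique}, the vector $b|_{y_j}$ lies in $L_{K'}$ for every maximal clique $K'$ that contains $Q$ or $Q_j$.
Hence $b|_{y_j}\in L_{Q\cap Q_j}$.

Now put $b_0=x$ and $b_j=b_{j-1}-b_{j-1}|_{y_j}$ for $j=1,\dots,m$.
By induction, $b_j\in L_Q$ and $b_{j-1}-b_j\in L_{Q\cap Q_j}$.
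The vector $b_m$ is obtained from $x$ by erasing all coordinates at which some $y_j$ is non-zero, so $b_m=0$.
Thus $x=\sum_j(b_{j-1}-b_j)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication $(1)\Rightarrow(2)$ is Proposition~\ref{prop:raag}, and $(2)\Rightarrow(3)$ is clear.
Assume (3).
Then $\bbg$ is finitely presented, so $\flag$ is simply connected by \cite[Main Theorem]{BB97}.

For a subgraph $T$ of $\Gamma$ with vertex set $V$, write $T[Q]$ for the subgraph of $T$ induced on $Q\subseteq V$.
Choose $T$ with as few edges as possible, subject to the condition that $T[Q]$ is connected for every non-empty closed set $Q$.
(The graph $\Gamma$ itself satisfies this condition.)
To an edge $f$ oriented from $u$ to $v$ we associate the vector $x_f=u-v$.
For each closed $Q$, connectedness implies that the vectors of the edges of $T[Q]$ generate $L_Q$.

We claim that $T[K]$ is a tree for every maximal clique $K$.
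Otherwise $T[K]$ contains a cycle $C$, which we orient so that $\sum_{f\in C}x_f=0$.
Choose an edge $e$ of $C$ for which $Q=Q_e$ is maximal under inclusion among the sets $Q_f$ with $f\in C$.
Let $E$ be the set of edges $f$ of $C$ with $Q_f=Q$, and let $E'$ be the set of the remaining edges of $C$.
For $f\in E'$ we have $e\not\subseteq Q_f$, since otherwise $Q\subsetneq Q_f$.
Lemma~\ref{lem:distributive} gives
$$
\sum_{f\in E}x_f=-\sum_{f\in E'}x_f\ \in\ \sum_{f\in E'}L_{Q\cap Q_f}.
$$
Each $L_{Q\cap Q_f}$ on the right is generated by vectors of edges of $T[Q]$ other than $e$, and all edges in $E$ belong to $T[Q]$.
So $x_e$ is an integer combination of vectors of the other edges of $T[Q]$.
Summing coordinates over a component of $T[Q]$ with $e$ deleted, we see that both ends of $e$ lie in the same component.
Every closed set that contains $e$ contains $Q$, so deleting $e$ from $T$ preserves our condition.
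This contradicts the choice of $T$ and proves the claim.

In particular, each $T[Q_e]$ is a tree.
Define $\rho\colon\Gamma\to T$ by fixing $T$ pointwise and sending each other edge $e$ to the path between its ends in $T[Q_e]$.
Every triangle lies in a maximal clique $K$, and $\rho$ sends its boundary into the tree $T[K]$.
So $\rho$ extends to a retraction of the $2$-skeleton of $\flag$ onto $T$.
Therefore $T$ is connected and simply connected, that is, it is a spanning tree.
The path in $T$ between the ends of an edge $e$ lies in the clique $Q_e$, so $T$ is a tree clique-spanner.
\end{proof}

\begin{thebibliography}{CR26b}

\bibitem[BB97]{BB97}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[Br20]{Br20}
M.~R. Bridson, \emph{On the recognition of right-angled Artin groups}, Glasg. Math. J. \textbf{62} (2020), 473--475.

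\bibitem[CR26a]{CR26a}
Y.-C. Chang and L.~Ruffoni, \emph{A graphical description of the BNS-invariants of Bestvina--Brady groups and the RAAG recognition problem}, Groups Geom. Dyn. \textbf{20} (2026), 487--539; arXiv:2212.06901.

\bibitem[CR26b]{CR26b}
Y.-C. Chang and L.~Ruffoni, \emph{Matroids and isomorphism problems for Bestvina--Brady groups}, preprint (2026), arXiv:2609.16345.

\bibitem[DW18]{DW18}
M.~B. Day and R.~D. Wade, \emph{Subspace arrangements, BNS invariants, and pure symmetric outer automorphisms of right-angled Artin groups}, Groups Geom. Dyn. \textbf{12} (2018), 173--206.

\bibitem[DL99]{DL99}
W.~Dicks and I.~J. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 343--348.

\bibitem[KP14]{KP14}
N.~Koban and A.~Piggott, \emph{The Bieri--Neumann--Strebel invariant of the pure symmetric automorphisms of a right-angled Artin group}, Illinois J. Math. \textbf{58} (2014), 27--41.

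\bibitem[KM22]{KM22}
D.~H. Kochloukova and L.~Mendon\c{c}a, \emph{On the Bieri--Neumann--Strebel--Renz $\Sigma$-invariants of the Bestvina--Brady groups}, Forum Math. \textbf{34} (2022); arXiv:2010.03689.

\bibitem[MV95]{MV95}
J.~Meier and L.~VanWyk, \emph{The Bieri--Neumann--Strebel invariants for graph groups}, Proc. London Math. Soc. (3) \textbf{71} (1995), 263--280.

\bibitem[PS07]{PS07}
S.~Papadima and A.~I. Suciu, \emph{Algebraic invariants for Bestvina--Brady groups}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 273--292.

\bibitem[Se89]{Se89}
H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem[SB94]{SB94}
J.~L. Szwarcfiter and C.~F. Bornstein, \emph{Clique graphs of chordal and path graphs}, SIAM J. Discrete Math. \textbf{7} (1994), 331--336.

\end{thebibliography}

\end{document}
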